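\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\dan}{\dim_{\rm an}}
\newcommand{\dalg}{\dim_{\rm alg}}
\newcommand{\supp}{\operatorname{supp}}

\title{Joining rigidity in higher dimension, higher order and low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bianchi and He proved that an ergodic joining of two rational maps which
charges the graph of a local biholomorphism is carried by an algebraic
curve. We extend this theorem in three directions. First, it holds for
endomorphisms of $\PP^k$, for every $k$. Second, for any number of
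non-Latt\`es rational maps, local analytic relations of any dimension come
from algebraic ones. For self-joinings, the exceptions are exactly the
Latt\`es maps without complex multiplication. Third, for two rational maps
which are not both exceptional, the biholomorphism can be replaced, up to
complex conjugation, by a H\"older map whose exponent is the ratio of the
Lyapunov exponents. This exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Joinings in holomorphic dynamics}
Since Furstenberg \cite{Fu}, relations between measure-preserving systems
have been studied through their joinings. In homogeneous dynamics these are
often algebraic, as in Ratner's theorem on horocycle flows \cite{Ra}. The
measure of maximal entropy of a rational map is Bernoulli \cite{HH}, so it
has many non-algebraic joinings. The problem is then to find what singles
out the algebraic ones.

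Bianchi and He \cite[Theorem 1.1]{BH} proved that an ergodic joining of two
rational maps is carried by a cycle of algebraic curves as soon as it
charges (that is, gives positive mass to) the graph of a local
biholomorphism. In \cite[\S 9]{BH} they ask whether this holds on $\PP^k$,
whether local analytic relations in three-fold joinings can be classified
algebraically, and how to recognize the joinings satisfying their
hypothesis. We answer the first two questions and give a metric criterion
for the third.

\subsection{Statement of results}
Let $f_1,\dots,f_m$ be holomorphic endomorphisms of $\PP^k$ of algebraic
degrees $d_i\ge2$, with equilibrium measures $\mu_i$. Put $X:=(\PP^k)^m$
and $F:=f_1\times\dots\times f_m$, and let $\pi_i$ be the projections. A
\emph{joining} is an $F$-invariant probability measure $\nu$ with
$(\pi_i)_*\nu=\mu_i$ for all $i$. A \emph{local analytic set} is a complex
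analytic subset of an open subset of $X$. We write $\dan\nu$ for the least
dimension of a local analytic set charged by $\nu$, and $\dalg\nu$ for the
least dimension of an algebraic set charged by $\nu$. Every joining
satisfies
$$k\le\dan\nu\le\dalg\nu .$$
The theorem of Bianchi and He says that, for $k=1$ and $m=2$, an ergodic
joining with $\dan\nu=1$ has $\dalg\nu=1$. Our first result removes the
restrictions on $k$ and $m$, and identifies the measure.

\begin{thm}\label{thm:dim}
Let $\nu$ be an ergodic joining of endomorphisms $f_1,\dots,f_m$ of $\PP^k$
with $\dan\nu=k$. (For $m=2$, this means that $\nu$ charges the graph of a
local biholomorphism.) Then $d_1=\dots=d_m$, and there are irreducible
algebraic subvarieties $Y_0,\dots,Y_{r-1}$ of dimension $k$, cyclically
permuted by $F$ and dominating every factor, such that
\begin{equation}\label{eq:nu}
\nu=\frac1r\sum_{j=0}^{r-1}\frac{(\pi_1|_{Y_j})^*\mu_1}{\deg(\pi_1|_{Y_j})}.
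\end{equation}
Every connected $k$-dimensional complex submanifold charged by $\nu$ lies in
some $Y_j$.
\end{thm}

One would like the equality $\dan\nu=\dalg\nu$ to hold for all ergodic
joinings. This is false. For every $k\ge2$ it fails already for a two-fold
self-joining with $\dan\nu=k+1$ (Proposition \ref{prop:lattes}), so the
dimension in Theorem \ref{thm:dim} cannot be increased. For $k=1$, only
Latt\`es maps can cause a failure. A rational map is \emph{exceptional} if
it is a Latt\`es map or is conjugate to $z^{\pm d}$ or to a Chebyshev map
$\pm T_d$. A Latt\`es map \emph{has complex multiplication} if its elliptic
curve does.

\begin{thm}\label{thm:order}
Let $f_1,\dots,f_m$ be rational maps of degree at least $2$. Let $\nu$ be an
ergodic joining or, more generally, an ergodic $F$-invariant probability
measure whose marginals are non-atomic and have positive Lyapunov exponents.
\begin{enumerate}
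\item If no $f_i$ is a Latt\`es map, then $\dan\nu=\dalg\nu$.
\item If no $f_i$ is exceptional, then, after reordering the coordinates,
every irreducible component of the Zariski closure of $\supp\nu$ is a
product of algebraic curves, each lying in a power of $\PP^1$.
\item The equality in \textup{(1)} also holds if $f_1=\dots=f_m$ is a
Latt\`es map with complex multiplication. Every other Latt\`es map has an
ergodic three-fold self-joining with $\dan\nu=2$ and $\dalg\nu=3$.
\end{enumerate}
\end{thm}

A version for real-analytic sets is given in Corollary \ref{cor:real}. Our
last theorem returns to two rational maps and drops analyticity. Let
$\chi_i>0$ be the Lyapunov exponent of $\mu_i$.

\begin{thm}\label{thm:holder}
Let $f_1,f_2$ be rational maps of degree at least $2$, not both
exceptional, and put $\theta:=\chi_2/\chi_1$. Suppose that an ergodic
joining $\nu$ charges the graph of a map $\varphi$, defined on a Borel
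subset of $\PP^1$, such that
$$\operatorname{dist}(\varphi(x),\varphi(x'))\le C\operatorname{dist}(x,x')^\theta .$$
Then $d_1=d_2$, $\chi_1=\chi_2$, and either $\nu$ or its image under
$(x,y)\mapsto(x,\bar y)$ is carried by an algebraic curve.
\end{thm}

Thus an ergodic self-joining of a non-exceptional map comes from a
holomorphic or antiholomorphic algebraic correspondence if and only if it
charges a Lipschitz graph. For general pairs as in the theorem, the same
holds with bi-Lipschitz graphs, since one can order the maps so that
$\theta\le1$. For every value of $\chi_2/\chi_1$, the theorem is false with
any smaller exponent (Proposition \ref{prop:sharp}).

\subsection{Relation to earlier work}
Local-to-global rigidity on $\PP^1$ was developed by Inou \cite{In},
Dujardin--Favre--Gauthier \cite{DFG} and Ji--Xie \cite{JX2}. The weakest
regularity in these works is that of \cite{JX2}, which treats $C^1$
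diffeomorphisms of open sets preserving Julia sets and measure classes. The
map in Theorem \ref{thm:holder} is only defined on a set of positive measure
and need not be injective. In higher dimension, Zhang \cite{Zh} proves
rigidity of regular polynomial endomorphisms from a global equality of
equilibrium measures.

The splitting of invariant \emph{algebraic} subvarieties of $(\PP^1)^m$ into
curves is due to Medvedev--Scanlon \cite{MS}; see also \cite{GNY}. The new
point in Theorem \ref{thm:order} is that a local analytic set of positive
mass suffices.

\subsection{Strategy of the proofs}
As in \cite[\S3]{BH}, recurrence yields many inverse branches preserving a
charged submanifold $Z$ of least dimension. For Theorem \ref{thm:dim}, their
number is comparable to the volume of $F^n(Z)$, counted with multiplicity.
So $Z$ survives in a closed positive limit current, and Siu's theorem
applies. This use of Siu's theorem is borrowed from \cite{DFG}, where it is
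applied to Ahlfors currents in $\PP^1\times\PP^1$. Latt\`es maps need no
separate treatment.

For Theorem \ref{thm:order}, the manifold $Z$ is linear in Koenigs
coordinates. A relation involving at least three coordinates forces the
returning branches to be affine, and hence the maps to be exceptional.

For Theorem \ref{thm:holder}, the H\"older bound makes the derivative
cocycles measurably cohomologous. An argument in the spirit of Liv\v sic
\cite{Li} and Sullivan \cite{Su} turns this into a real-analytic relation,
which we study through the four-fold joining $(x,\bar x,y,\bar y)$.

\subsection{Organization of the paper}
Section \ref{sec:returns} constructs the returning branches. The three
theorems are proved in Sections \ref{sec:dim}, \ref{sec:order} and
\ref{sec:holder}. Section \ref{sec:examples} contains the counterexamples,
and Section \ref{sec:questions} records what remains open.

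\section{Minimal submanifolds and returning branches}\label{sec:returns}

In this section $\nu$ is an ergodic joining, or a measure as in Theorem
\ref{thm:order}. We use freely that $f_i^*\mu_i=d_i^k\mu_i$ and that $\mu_i$
charges no local analytic set of dimension less than $k$; see \cite{DS}.

Let $(\hat X,\hat F,\hat\nu)$ be the natural extension, whose points are the
orbits $\hat z=(z_n)_{n\in\ZZ}$. For almost every $\hat z$, the inverse
branches of $F^n$ sending $z_0$ to $z_{-n}$ are all defined on one ball
around $z_0$, whose radius depends measurably on $\hat z$, and the diameters
of their images tend to $0$. This follows by applying \cite{BD}, or
\cite[Chapter 11]{PU} when $k=1$, to each factor.

\subsection{Minimal submanifolds}
A connected, locally closed complex submanifold of $X$ is \emph{minimal} if
it is charged by $\nu$ and has dimension $\dan\nu$.

\begin{lem}\label{lem:min}
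\begin{enumerate}
\item Proper analytic subsets of a minimal submanifold are $\nu$-null.
\item Every charged local analytic set contains a minimal submanifold.
\item A charged irreducible algebraic variety $Y$ of dimension $\dalg\nu$ is
periodic. The members of its cycle have equal masses and null intersections,
and their union is the Zariski closure of $\supp\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows from the definition. A minimal submanifold $Z_0$ exists by
stratification, and $\bigcup_nF^{-n}(Z_0)$ has full measure. Let $W$ be a
charged analytic subset of an open set $U$. Since $F$ is finite,
$U\cap\bigcup_nF^{-n}(Z_0)$ is a countable union of connected submanifolds
of dimension at most $\dan\nu$. One of them meets $W$ in positive measure.
It is minimal, and it lies in $W$ by (1).

For (3), recurrence gives $n\ge1$ with $\nu(Y\cap F^{-n}Y)>0$. Then
$Y\subset F^{-n}Y$ by the choice of dimension, so $F^nY=Y$. Distinct members
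of the cycle meet in smaller dimension. The remaining claims follow from
$\nu(F^{j+1}Y)\ge\nu(F^jY)$ and ergodicity.
\end{proof}

\subsection{Returning branches}
The next lemma is a variant of \cite[Lemmas 3.3 and 3.4]{BH}.

\begin{lem}\label{lem:return}
Let $E$ be a Borel set with $\nu(E)>0$. There is $z_*\in E\cap\supp\nu$ such
that every sufficiently small product of balls $B\ni z_*$ carries finite
families $\cR_n$ of inverse branches $\gamma=(\gamma_1,\dots,\gamma_m)$ of
$F^n$, with $\gamma(B)\Subset B$, having the following properties. Here
$\cR:=\bigcup_n\cR_n$.
\begin{enumerate}
\item[(a)] $\nu\{z\in E\cap B:\gamma(z)\in E\}>0$ for every $\gamma\in\cR$.
\item[(b)] For every $o\in B$, the closure in $B$ of
$\{\gamma(o):\gamma\in\cR\}$ has positive measure.
\item[(c)] $\limsup_n\sum_{\gamma\in\cR_n}\nu(\gamma(B))>0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Egorov's theorem, there is $K_0\subset\{z_0\in E\}$ of positive measure
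on which the inverse branches are defined on balls of a fixed radius and
shrink uniformly. Choose $z_*\in E$ in the support of the image of
$\hat\nu|_{K_0}$ under $\hat z\mapsto z_0$. Given a small $B\ni z_*$, take a
neighbourhood $B'\Subset B$ of $z_*$ and put $K:=K_0\cap\{z_0\in B'\}$.

There is $n_0$ such that, for $n\ge n_0$ and $\hat z\in K\cap\hat F^{-n}K$,
the branch sending $z_n$ to $z_0$ maps $B$ to a relatively compact subset of
$B$. Let $\cR_n$ consist of the branches arising from a set of $\hat z$ of
positive measure, and let $\cR_n$ be empty for $n<n_0$. The other branches
are countable in number, so they account for a null set of $\hat z$.

Now (a) holds by construction. Almost every $\hat z\in K$ returns to $K$
infinitely often, and the corresponding sets $\gamma(B)$ shrink to $z_0$.
This gives (b). For $n\ge n_0$, the sum in (c) is at least
$\hat\nu(K\cap\hat F^{-n}K)$, whose Ces\`aro limit is $\hat\nu(K)^2>0$.
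\end{proof}

Suppose that $E=Z$ is a minimal submanifold which is a graph over some of
the factors. Taking the balls in those factors much smaller than the others,
we arrange that $Z\cap B$ is a graph over their whole product and is
relatively compact in $Z$. Then (a) and Lemma \ref{lem:min}(1) give
\begin{equation}\label{eq:inv}
\gamma(Z\cap B)\subset Z\cap B\qquad\text{for all }\gamma\in\cR .
\end{equation}

\section{Rigidity for endomorphisms of $\PP^k$}\label{sec:dim}

Here we prove Theorem \ref{thm:dim}. Let $d$ be the largest of the $d_i$.

\subsection{Limit currents}
The following estimate is of a standard type; compare \cite{BS}.

\begin{lem}\label{lem:closed}
Let $Z\subset X$ be a locally closed complex submanifold of dimension $k$,
and let $\kappa\ge0$ be a smooth function with compact support in $Z$. The
positive currents $S_n:=d^{-kn}(F^n)_*(\kappa[Z])$ have bounded mass, and
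their limit values are closed.
\end{lem}

\begin{proof}
Let $\omega$ be the Fubini--Study form and $\Omega:=\sum_i\pi_i^*\omega$. By
the construction of the Green current, the forms $d_i^{-n}(f_i^n)^*\omega$
have uniformly bounded local potentials. Since $d_i\le d$, so do the forms
$d^{-n}(F^n)^*\Omega$. The Chern--Levine--Nirenberg inequality on $Z$ gives
\begin{equation}\label{eq:cln}
\int_{\supp\kappa}((F^n)^*\Omega)^j\wedge\Omega^{k-j}=O(d^{jn}),
\qquad 0\le j\le k .
\end{equation}
The case $j=k$ bounds the mass.

To prove closedness, it suffices by conjugation to test the boundary of
$S_n$ on smooth forms of bidegree $(k-1,k)$. Such a form is a finite sum of
terms $\bar\eta\wedge\Psi$, where $\eta$ is a smooth $(1,0)$-form and $\Psi$
is a smooth strongly positive $(k-1,k-1)$-form. By Cauchy--Schwarz and
\eqref{eq:cln},
\begin{multline*}
\Big|\int_Z\partial\kappa\wedge(F^n)^*(\bar\eta\wedge\Psi)\Big|^2\\
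\le\int_Zi\,\partial\kappa\wedge\bar\partial\kappa\wedge(F^n)^*\Psi
\cdot\int_{\supp\kappa}(F^n)^*(i\eta\wedge\bar\eta\wedge\Psi)
=O(d^{(2k-1)n}).
\end{multline*}
By Stokes' formula, the boundary of $S_n$ is $O(d^{-n/2})$ on each test form.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dim}}
Let $Z$ be a minimal submanifold. After removing a proper analytic subset,
each $\pi_i|_Z$ has constant rank. This rank is $k$, because $\mu_i$ charges
no submanifold of smaller dimension. (This also proves that $\dan\nu\ge k$
for every joining.) As $\dim Z=k$, we may shrink $Z$ so that it is a graph
over each factor. Take $B$ and $\cR$ satisfying \eqref{eq:inv}.

Choose $i$ with $d_i=d$. For $\gamma\in\cR_n$ we have
$\nu(\gamma(B))\le\mu_i(\gamma_i(\pi_iB))\le d^{-kn}$. By Lemma
\ref{lem:return}(c), there is $\delta>0$ with $\#\cR_n\ge\delta d^{kn}$ for
infinitely many $n$. The sets $\gamma(Z\cap B)$, $\gamma\in\cR_n$, are
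disjoint open subsets of $Z\cap B$, and $F^n$ maps each of them
biholomorphically onto $Z\cap B$. Taking $\kappa=1$ on $Z\cap B$, we get
$$S_n\ge\delta\,[Z\cap B]$$
for these $n$. Lemma \ref{lem:closed} then gives a closed positive current
$S$ on $X$, of bidimension $(k,k)$, whose Lelong numbers are at least
$\delta$ on $Z\cap B$.

By Siu's theorem \cite{Siu}, the points where the Lelong number of $S$ is at
least $\delta$ form an analytic subset of $X$ of dimension at most $k$. This
set is algebraic by Chow's theorem. Hence $\dalg\nu=k$, and Lemma
\ref{lem:min} provides the cycle $Y_0,\dots,Y_{r-1}$ and the last assertion
of the theorem. Each $Y_j$ is charged, so it dominates every factor. From
$\pi_i\circ F^r=f_i^r\circ\pi_i$ we get $\deg(F^r|_{Y_j})=d_i^{kr}$ for all
$i$, so the $d_i$ are equal.

It remains to identify $\nu$. Put $\pi:=\pi_1|_{Y_j}$ and
$\nu_j:=\pi^*\mu_1/\deg\pi$. The map $g:=F^r|_{Y_j}$ multiplies the ample
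class of $\Omega$ by $d^r$. So its lift to a desingularization has dynamical
degrees $d^{r\ell}$, $0\le\ell\le k$, and the last one is strictly the
largest. For such a rational map, the normalized pull-backs of any smooth
probability measure converge to a mixing invariant measure \cite{Gu}.
Starting from $\pi^*\omega^k/\deg\pi$, and using
$d^{-kn}(f_1^n)^*\omega^k\to\mu_1$, we see that this measure is $\nu_j$.

Since $\pi_*(\nu|_{Y_j})\le\mu_1$, the $g$-invariant probability measure
$r\nu|_{Y_j}$ is absolutely continuous with respect to the ergodic measure
$\nu_j$. Hence the two are equal, which is \eqref{eq:nu}. \qed

\section{Rigidity of higher-order joinings}\label{sec:order}

In this section $k=1$ and $\nu$ is as in Theorem \ref{thm:order}.

We recall the uniformization of an exceptional map $f_i$; see \cite{Mi}.
There are a holomorphic map $\Theta_i\colon\CC\to\PP^1$ and an affine map
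$A_i$ with $\Theta_i\circ A_i=f_i\circ\Theta_i$. The map $\Theta_i$ is a
covering over the complement of a finite set, and its fibres are the orbits
of a discrete group $G_i$ of affine isometries. The linear parts of $A_i$
and of the elements of $G_i$ map the translation subgroup $\Lambda_i$ of
$G_i$ into itself. In the Latt\`es case $\Lambda_i$ is a lattice. Otherwise
$\Lambda_i=\ZZ$ and $\Theta_i(u)$ is a rational function of
$\exp(2\pi\sqrt{-1}\,u)$.

Theorem \ref{thm:order} will follow from a description valid for arbitrary
$f_i$.

\begin{prop}\label{prop:structure}
Every minimal submanifold contains a minimal submanifold which, after
reordering the coordinates, is a product
$C_1\times\dots\times C_s\times Z_{\rm ex}$ with the following properties.
\begin{enumerate}
\item Each $C_\ell$ is an open piece of an irreducible algebraic curve and
involves only coordinates for which $f_i$ is not exceptional.
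\item $Z_{\rm ex}$ involves exactly the exceptional coordinates. It is the
biholomorphic image under $\prod\Theta_i$ of an open subset of a translate
of a complex vector space $V$, and $V$ is spanned over $\CC$ by its
intersection with $\Lambda:=\prod\Lambda_i$.
\end{enumerate}
\end{prop}

\subsection{Two results in one variable}
We use the following form of Inou's theorem \cite{In}.

\begin{thm}[{\cite[Theorem 2.1]{JX2}}]\label{thm:inou}
Let $f,g$ be non-Latt\`es rational maps of degree at least $2$. Let
$U'\subset U$ be open sets, with $U$ connected, such that $f(U')\subset U$
and $f|_{U'}$ is non-injective and has a repelling fixed point. If
$h\colon U\to\PP^1$ is holomorphic and non-constant, and $h\circ f=g\circ h$
on $U'$, then the graph of $h$ lies in an algebraic curve.
\end{thm}

The next lemma is a special case of the rigidity of linear repellers proved
in \cite{JX1}. We include the short argument.

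\begin{lem}\label{lem:affine}
Let $B=\prod D_i$ and $\cR$ be as in Lemma \ref{lem:return}. Fix $i$ and a
univalent function $t$ on $D_i$. If $\gamma_i$ is affine in the coordinate
$t$ for every $\gamma\in\cR$, then $f_i$ is exceptional.
\end{lem}

\begin{proof}
Take $\alpha\in\cR_n$, and let $o_i$ be the attracting fixed point of
$\alpha_i$. Since the $i$-th marginal has no atom, Lemma \ref{lem:return}(b)
gives $\beta\in\cR_{n'}$ with $\beta_i(o_i)\ne o_i$. Write $a,b$ for the
affine maps representing $\alpha_i,\beta_i$; they do not commute.

The relation $P=f_i^n\circ P\circ a$ extends $P:=t^{-1}$ to a meromorphic
function on $\CC$. It satisfies $P\circ a^{-1}=f_i^n\circ P$ and
$P\circ b^{-1}=f_i^{n'}\circ P$. Hence
$P\circ a^{-1}\circ b^{-1}=P\circ b^{-1}\circ a^{-1}$, so $P$ has a non-zero
period. By Ritt's theorem \cite{Ri}, a rational map with a periodic
Poincar\'e function is exceptional. Thus $f_i^n$ is exceptional, and so is
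$f_i$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:structure}}
By Lemma \ref{lem:min}(1), we can shrink the given submanifold to a minimal
graph $Z=\{x_i=g_i(x_I),\ i\notin I\}$ on which each
$\partial g_i/\partial x_j$, $j\in I$, vanishes either identically or
nowhere. For exceptional $f_i$, we also arrange that $\pi_i(Z)$ lies in the
set over which $\Theta_i$ is a covering. Take a small $B=\prod D_i$ and
$\cR$ satisfying \eqref{eq:inv}, and replace $Z$ by $Z\cap B$.

Call $i\notin I$ and $j\in I$ \emph{adjacent}, and write $j\sim i$, if
$\partial g_i/\partial x_j\not\equiv0$. Each $i\notin I$ has a neighbour,
since the marginals are non-atomic. Call \emph{blocks} the connected
components of $\{1,\dots,m\}$ for adjacency. Then $Z$ is a product, with one
factor for each block.

\smallskip\noindent\textbf{Linearization.}
Fix $\alpha\in\cR$. Its fixed point $o$ lies in $Z$, which is closed in $B$
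and invariant. Let $t_i\colon D_i\to\CC$ be a univalent Koenigs coordinate,
so that $t_i(o_i)=0$ and $t_i\circ\alpha_i=\lambda_it_i$ with
$0<|\lambda_i|<1$. In these coordinates $Z$ has equations $t_i=h_i(t_I)$,
and
$$h_i\big((\lambda_jt_j)_{j\in I}\big)=\lambda_ih_i(t_I).$$
Differentiating at $0$ gives $\lambda_j=\lambda_i$ for $j\sim i$. As $h_i$
depends only on these variables, comparing Taylor coefficients shows that
$h_i=\sum_{j\sim i}a_{ij}t_j$ with $a_{ij}\neq0$.

Write any $\beta\in\cR$ in the same coordinates. Then \eqref{eq:inv} reads
$\beta_i(\sum a_{ij}t_j)=\sum a_{ij}\beta_j(t_j)$, so
\begin{equation}\label{eq:web}
\beta_i'\Big(\sum_{l\sim i}a_{il}t_l\Big)=\beta_j'(t_j)\qquad\text{for }j\sim i .
\end{equation}

Say that an index $i$ is \emph{affine} if all $\beta_i$, $\beta\in\cR$, are
affine in $t_i$. In that case $f_i$ is exceptional, by Lemma
\ref{lem:affine}. Conversely, let $f_i$ be exceptional. In a coordinate
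$u_i$ given by a branch of $\Theta_i^{-1}$ on $D_i$, every inverse branch
$D_i\to D_i$ of $f_i^n$ belongs to $A_i^{-n}G_i$. So $i$ is affine, and we
may take $t_i=u_i-u_i(o_i)$.

By \eqref{eq:web}, adjacent indices are either both affine or both
non-affine. Moreover, an index $i\notin I$ with two neighbours $j\ne l$ is
affine, because the right side of \eqref{eq:web} does not depend on $t_l$.
So a block either consists of exceptional indices, or consists of
non-exceptional indices and contains exactly one element of $I$.

\smallskip\noindent\textbf{Non-exceptional blocks.}
Let $j$ be the element of $I$ in such a block, and let $i$ be another index
of the block. Then $g_i$ is a non-constant function of $x_j\in D_j$, and
$g_i\circ\gamma_j=\gamma_i\circ g_i$ for $\gamma\in\cR$. Say
$\alpha\in\cR_n$, and choose $\beta\in\cR_{n'}$ with $\beta_j(o_j)\ne o_j$.
The iterates $\alpha_j^{n'}$ and $\beta_j^n$ are inverse branches of
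$f_j^{nn'}$ with different fixed points. Theorem \ref{thm:inou} therefore
applies to $f_j^{nn'}$, $f_i^{nn'}$ and $h=g_i$, with $U=D_j$ and
$U'=\alpha_j^{n'}(D_j)\cup\beta_j^n(D_j)$. So each such $g_i$ is algebraic,
which proves (1).

\smallskip\noindent\textbf{Exceptional blocks.}
We now keep only the exceptional coordinates. In the coordinates $t_i$, the
product $Z_{\rm ex}$ of the remaining factors is an open subset of a vector
space $V$. Let $V'$ be the complex span of $V\cap\Lambda$.

For $\beta\in\cR$, write $\alpha(t)=\lambda t$ and $\beta(t)=at+b$, with
diagonal matrices $\lambda,a$. These matrices preserve $V$, and $b\in V$.
Their inverses map $\Lambda$ into itself, so $\lambda$ and $a$ preserve
$V'$. The maps $\alpha\beta$ and $\beta\alpha$ are inverse branches of the
same iterate, so $(\beta\alpha)^{-1}\alpha\beta\in\prod G_i$. This element
is the translation by $(a\lambda)^{-1}(\lambda-1)b$, a vector which
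therefore lies in $V\cap\Lambda$. As $\lambda-1$ is invertible and preserves
$V'$, we get $b\in V'$.

Thus all the points $\beta(o)$ lie in the closed submanifold of $Z$ defined
by $t\in V'$. This submanifold is charged, by Lemma \ref{lem:return}(b).
Minimality gives $V'=V$. \qed

\subsection{Proof of Theorem \ref{thm:order}}
If no $f_i$ is a Latt\`es map, then $V$ is spanned by integer vectors. So
$\exp(2\pi\sqrt{-1}\,V)$ is an algebraic torus of dimension $\dim V$.

Suppose instead that all the $f_i$ equal one Latt\`es map with complex
multiplication by an imaginary quadratic field $K$. Then
$V\cap\mathbb Q\Lambda$ is a $K$-vector space containing a complex basis of
$V$. So $V\cap\Lambda$ is a cocompact lattice in $V$, and $V$ projects to an
abelian subvariety.

In both cases $Z_{\rm ex}$ lies in an algebraic variety of its own
dimension, and hence $\dalg\nu=\dan\nu$. If no $f_i$ is exceptional, then
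$\nu$ charges a product of irreducible curves of dimension $\dalg\nu$, and
(2) follows from Lemma \ref{lem:min}(3). The counterexample in (3) is
constructed in Proposition \ref{prop:lattes}. \qed

\subsection{Real-analytic relations}
Put $\bar f(x):=\overline{f(\bar x)}$. If $\nu$ is an ergodic joining, its
image $\nu^\sharp$ under $x\mapsto(x_1,\bar x_1,\dots,x_m,\bar x_m)$ is an
ergodic joining of $f_1,\bar f_1,\dots,f_m,\bar f_m$. A real-analytic
equation in $x$ is locally a holomorphic equation in these $2m$ variables.

\begin{lem}\label{lem:circle}
If the measure of maximal entropy of $f$ charges the zero set of a non-zero
real-analytic function on a disc, then the Julia set $J(f)$ lies in a
circle.
\end{lem}

\begin{proof}
By Theorem \ref{thm:dim}, the law of $(x,\bar x)$ is carried by an algebraic
curve. So $J(f)$ lies in a real algebraic curve, and a non-empty open subset
of $J(f)$ lies in a smooth arc. By Eremenko--van Strien \cite{EvS}, this
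forces $J(f)$ to lie in a circle.
\end{proof}

\begin{cor}\label{cor:real}
Assume that no $f_i$ is exceptional and that no $J(f_i)$ lies in a circle.
If an ergodic joining charges a local real-analytic set of positive
codimension, then for some $i\ne j$ the law of $(x_i,x_j)$ or of
$(x_i,\bar x_j)$ is carried by an algebraic curve.
\end{cor}

\begin{proof}
We have $\dan\nu^\sharp<2m$. By Theorem \ref{thm:order}, the joint law of
two of the $2m$ variables is carried by an algebraic curve. Lemma
\ref{lem:circle} excludes the pairs $(x_i,\bar x_i)$.
\end{proof}

\begin{lem}\label{lem:separate}
Let $\nu$ be an ergodic joining of $f_1$ and $f_2$, not both exceptional.
Assume that neither the law of $(x,y)$ nor that of $(x,\bar y)$ charges an
algebraic curve. Let $g_1,g_2$ be real-analytic functions on discs with
$\nu\{g_1(x)=g_2(y)\}>0$. Then each $g_i$ is constant on a set of positive
$\mu_i$-measure.
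\end{lem}

\begin{proof}
For suitable local complexifications $\tilde g_i$, the measure $\nu^\sharp$
charges $\{\tilde g_1(x,x')=\tilde g_2(y,y')\}$. By Lemma \ref{lem:min}(2),
this set contains a minimal submanifold $Z$ as in Proposition
\ref{prop:structure}. By assumption, no curve $C_\ell$ involves variables
from both pairs $(x,x')$ and $(y,y')$. Neither does $Z_{\rm ex}$, since at
most one of the two maps is exceptional. So $Z=Z_1\times Z_2$, with one
factor for each pair, and $\tilde g_i$ is constant on $Z_i$. Finally, $Z_1$
and $Z_2$ are charged by the laws of $(x,\bar x)$ and $(y,\bar y)$.
\end{proof}

\section{Rigidity of H\"older relations}\label{sec:holder}

We now work under the assumptions of Theorem \ref{thm:holder} and write
$z=(x,y)$. Extending $\varphi$ by continuity, we assume that its graph
$\Gamma$ is compact. If $J(f_i)$ lies in a circle, we conjugate $f_i$ so
that this circle is $\RR\cup\{\infty\}$. The main step is the following
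proposition.

\begin{prop}\label{prop:livsic}
There is a Borel function $u$ such that, almost everywhere and for all $n$,
\begin{equation}\label{eq:cob}
u(F^nz)-u(z)=\theta\log|(f_1^n)'(x)|-\log|(f_2^n)'(y)| .
\end{equation}
Moreover, there are univalent functions $t_i$ on discs $D_i$ and a Borel set
$E\subset D_1\times D_2$ of positive measure on which
\begin{equation}\label{eq:u}
u(x,y)=-\theta\log|t_1'(x)|+\log|t_2'(y)|+\text{const}.
\end{equation}
If $J(f_i)\subset\RR\cup\{\infty\}$, then $t_i$ is real on $D_i\cap\RR$.
\end{prop}

For $\hat z\in\hat X$, let $\gamma_n=(\alpha_n,\beta_n)$ be the inverse
branch of $F^n$ sending $z_0$ to $z_{-n}$.

\subsection{Spreading of mass}
For an inverse branch $\alpha$ of $f_1^n$ on a disc $D$, put
$$\sigma_\alpha:=d_1^{\,n}\,(F^n)_*\big(\nu|_{\alpha(D)\times\PP^1}\big).$$
The first marginal of this measure is $\mu_1|_D$.

\begin{lem}\label{lem:ac}
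For almost every $\hat z$, there is a disc $D\ni x_0$ on which all the
$\alpha_n$ are defined and which has the following property. For every
$\eta>0$ there is $M$ such that $\sigma_{\alpha_n}(E)\le\eta+M\nu(E)$ for
all $n$ and all Borel sets $E$.
\end{lem}

\begin{proof}
Let $\nu_x$ be the conditional law of $y$ given $x$, and put
$w(x,y):=\nu_x(\{y\})$. Invariance gives
$\nu_x=d_1^{-1}\sum_{f_1(x')=x}(f_2)_*\nu_{x'}$, so $w\circ F\ge w/d_1$
almost everywhere. Since $w>0$ almost everywhere on $\Gamma$, ergodicity
gives $w>0$ almost everywhere. So the sets $N_M:=\{w<1/M\}$ satisfy
$\nu(N_M)\to0$. For every branch $\alpha$,
$$\sigma_\alpha(E\setminus N_M)\le\mu_1(\pi_1(E\setminus N_M))\le M\nu(E).$$

It remains to bound $\sigma_{\alpha_n}(N_M)$. Fix a disc $D$ and $\eta>0$.
As $\alpha$ runs over the inverse branches on $D$ of all the iterates
$f_1^n$, any two of the sets $\hat C_\alpha:=\{x_{-n}\in\alpha(D)\}$ are
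nested or disjoint. If $\sigma_\alpha(N_M)>\eta$, then
$$\hat\nu(\hat C_\alpha)\le d_1^{-n}\le\eta^{-1}\hat\nu(\hat C_\alpha\cap\{z_0\in N_M\}).$$
Summing over the maximal such sets, we find that their union has measure at
most $\nu(N_M)/\eta$. So almost every $\hat z$ avoids this union for some
$M$. We conclude by letting $D$ run over a countable basis and $\eta$ over
the positive rationals.
\end{proof}

\begin{lem}\label{lem:spread}
Every compact set $L\subset\Gamma\cap\CC^2$ of positive measure has a subset
$L'$ of positive measure with the following property. For almost every
$\hat z$ with $z_0\in L'$, there is $r>0$ such that all $\gamma_n$ are
defined on $D(x_0,r)\times D(y_0,r)$ and, for every small $\rho>0$, the sets
$$E_n:=F^n\big(L\cap(\alpha_n(D(x_0,\rho))\times\PP^1)\big)$$
satisfy the following for all large $n$ with $z_{-n}\in L'$.
\begin{enumerate}
\item $\nu(E_n)$ is bounded below by a positive constant independent of $n$.
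\item Put $R_n:=|\alpha_n'(x_0)|^\theta/|\beta_n'(y_0)|$ and
$s_n:=4C(4\rho)^\theta R_n$, where $C>0$ is a Euclidean H\"older constant of
$\varphi$ on $\pi_1(L)$. If $s_n\le r$, then
$E_n\subset D(x_0,\rho)\times D(y_0,s_n)$ and $\gamma_n(E_n)\subset L$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply the Besicovitch differentiation theorem to
$(\pi_1)_*(\nu|_L)\le\mu_1$. It gives $L'\subset L$ of positive measure and
$c,\varepsilon_0>0$ such that
$$\nu\big(L\cap(D(x,\varepsilon)\times\PP^1)\big)\ge c\,\mu_1(D(x,\varepsilon))
\qquad\text{for }(x,y)\in L',\ \varepsilon<\varepsilon_0 .$$
Choose $r$ so that the $\gamma_n$ are defined and shrink on
$D(x_0,r)\times D(y_0,r)$, and so that $D(x_0,r)$ lies in the disc of Lemma
\ref{lem:ac}. For $\rho\le r/2$ and large $n$ with $z_{-n}\in L'$, Koebe's
theorems give
$$\alpha_n(D(x_0,\tfrac\rho{16}))\subset
D(x_{-n},\tfrac\rho4|\alpha_n'(x_0)|)\subset\alpha_n(D(x_0,\rho))\subset
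D(x_{-n},4\rho|\alpha_n'(x_0)|).$$
The first two inclusions give
$\sigma_{\alpha_n}(E_n)\ge c\,\mu_1(D(x_0,\rho/16))>0$. Taking $\eta$ to be
half this bound in Lemma \ref{lem:ac} proves (1).

Let $(x,y)\in L$ with $x\in\alpha_n(D(x_0,\rho))$. The last inclusion and
the H\"older bound give $|y-y_{-n}|<s_n|\beta_n'(y_0)|/4$. If $s_n\le r$,
the quarter theorem gives $y\in\beta_n(D(y_0,s_n))$. This proves (2).
\end{proof}

\subsection{Proof of Proposition \ref{prop:livsic}}
Put $\phi(z):=\theta\log\|f_1'(x)\|-\log\|f_2'(y)\|$, with derivatives
measured in the spherical metric. This function is integrable, and its mean
is zero by the choice of $\theta$. Put $\phi_n:=\sum_{j<n}\phi\circ F^j$.

\smallskip\noindent\textbf{Existence of $u$.}
Take $L$, $L'$, $\hat z$ and $\rho$ as in Lemma \ref{lem:spread}. If
$R_n\to0$ along a sequence of times with $z_{-n}\in L'$, then (2) gives
$\nu(E_n)\le\mu_2(D(y_0,s_n))\to0$, contrary to (1). At these times $R_n$ is
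comparable to $\exp(-\phi_n(z_{-n}))$. Therefore
$$v(\hat z):=\sup\{\phi_n(z_{-n}):n\ge0,\ z_{-n}\in L'\}$$
is finite for almost every $\hat z$ with $z_0\in L'$. Going back to the most
recent visit to $L'$, we see that it is finite almost everywhere.

By definition, $g:=v\circ\hat F-v-\phi(z_0)$ is non-negative. Its Birkhoff
averages $(v\circ\hat F^n-v-\phi_n(z_0))/n$ tend to $0$ in measure. By the
ergodic theorem, $g=0$ almost everywhere.

We claim that $v$ is a function of $z_0$. Given $\varepsilon>0$, there are
$n$ and a Borel function $b$ such that $|v-b(z_{-n})|<\varepsilon$ outside a
set of measure $\varepsilon$. Since $v=v\circ\hat F^n-\phi_n(z_0)$, the
function $b(z_0)-\phi_n(z_0)$ approximates $v$ in the same sense. This
proves the claim. Passing from spherical to Euclidean derivatives changes
$\phi$ by a coboundary, and we obtain \eqref{eq:cob}.

\smallskip\noindent\textbf{Regularity of $u$.}
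By Lusin's theorem, we can choose a new $L$ such that $u|_L$ is continuous
and \eqref{eq:cob} holds at every point of $L$. Fix $L'$, $\hat z$ and $r$
as in Lemma \ref{lem:spread}, and consider only large times with
$z_{-n}\in L'$. Then $R_n=\exp(u(z_{-n})-u(z_0))$ is bounded. So we can fix
$\rho$ small enough that $s_n\le r$ at all these times.

For $z\in E_n$, apply \eqref{eq:cob} at $\gamma_n(z)\in L$ and at $z_{-n}$.
This gives
\begin{equation}\label{eq:diff}
u(z)-u(z_0)=u(\gamma_n(z))-u(z_{-n})
-\theta\log\Big|\frac{\alpha_n'(x)}{\alpha_n'(x_0)}\Big|
+\log\Big|\frac{\beta_n'(y)}{\beta_n'(y_0)}\Big| .
\end{equation}
Along a subsequence, $(\alpha_n-x_{-n})/\alpha_n'(x_0)$ and
$(\beta_n-y_{-n})/\beta_n'(y_0)$ converge to univalent functions $t_1$ and
$t_2$ on $D_1:=D(x_0,r)$ and $D_2:=D(y_0,r)$. Let $E$ be the set of points
lying in infinitely many $E_n$ of this subsequence. By Lemma
\ref{lem:spread}(1), $\nu(E)>0$. Since $u|_L$ is uniformly continuous and
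the $\gamma_n$ shrink, passing to the limit in \eqref{eq:diff} gives
\eqref{eq:u}.

Finally, let $J(f_i)\subset\RR\cup\{\infty\}$. An inverse branch on a disc
centred on $J(f_i)$ is real on the part of this perfect set lying in the
disc, hence on the whole real diameter. So $t_i$ is real too. \qed

\subsection{Proof of Theorem \ref{thm:holder}}
Suppose that neither the law of $(x,y)$ nor that of $(x,\bar y)$ charges an
algebraic curve. Apply Lemma \ref{lem:return} to the set $E$ of Proposition
\ref{prop:livsic}, with $B\subset D_1\times D_2$ centred at $z_*$. For
$\gamma=(\gamma_1,\gamma_2)\in\cR$, put $H_i:=(t_i\circ\gamma_i)'/t_i'$.

Since $\nu$ is invariant, a null set need not have a null image under $F^n$,
so we first remove from $E$ the points where \eqref{eq:cob} fails. Then
\eqref{eq:cob} and \eqref{eq:u} give
$$\theta\log|H_1(x)|=\log|H_2(y)|$$
whenever $z$ and $\gamma(z)$ both lie in $E$. By Lemma \ref{lem:return}(a),
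this happens on a set of positive measure. By Lemma \ref{lem:separate},
$|H_i|$ is constant on a set of positive $\mu_i$-measure.

If $J(f_i)$ is not contained in a circle, Lemma \ref{lem:circle} shows that
$H_i$ is constant. Otherwise $H_i$ is real on $J(f_i)$, so it takes one
value uncountably often and is again constant. Hence every $\gamma_i$ is
affine in $t_i$. By Lemma \ref{lem:affine}, both maps are exceptional, a
contradiction.

So one of the two laws charges an algebraic curve. By Theorem \ref{thm:dim},
it is carried by a cycle of curves, and $d_1=d_2$. The logarithm of the
spherical norm of the slope of these curves is finite almost everywhere, and
its coboundary is $\log\|f_2'(y)\|-\log\|f_1'(x)\|$. An integrable
coboundary has mean zero, so $\chi_1=\chi_2$. \qed

\section{Examples and sharpness}\label{sec:examples}

\subsection{Latt\`es maps without complex multiplication}

\begin{prop}\label{prop:lattes}
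Let $g$ be a Latt\`es map without complex multiplication.
\begin{enumerate}
\item The map $g$ has an ergodic three-fold self-joining with $\dan\nu=2$
and $\dalg\nu=3$.
\item For $k\ge2$, the endomorphism $f$ of $\PP^k=\operatorname{Sym}^k\PP^1$
induced by $g$ has an ergodic two-fold self-joining with $\dan\nu=k+1$ and
$\dalg\nu=k+2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal E=\CC/(\ZZ+\tau\ZZ)$ be the elliptic curve of $g$. After
moving the origin to a fixed point, a finite map
$\Theta\colon\mathcal E\to\PP^1$ semiconjugates multiplication by an integer
$a$, $|a|\ge2$, to $g$. For real $s,t$, put
$$R(s+\tau t):=s-\tau t,\qquad R'(s+\tau t):=t+\tau s .$$
These are automorphisms of the real torus $\mathcal E$, and they commute
with multiplication by $a$. So the Haar measure of
$T:=\{(u,Ru,R'u)\}\subset\mathcal E^3$ projects to an ergodic self-joining
$\nu$ of $g$. The complex span of the tangent plane of $T$ is the plane
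$$u_3=\frac{\tau+\tau^{-1}}2\,u_1+\frac{\tau-\tau^{-1}}2\,u_2 .$$
Hence $\dan\nu\le2$.

The Zariski closure of $T$ is an abelian subvariety. If it were proper, it
would lie in the kernel of a non-zero homomorphism
$\mathcal E^3\to\mathcal E$. Since $\operatorname{End}\mathcal E=\ZZ$, the
two coefficients above would then be rational, whereas their sum is $\tau$.
So $\dalg\nu=3$ by Lemma \ref{lem:min}(3), and Theorem \ref{thm:dim} rules
out $\dan\nu=1$.

For (2), the natural finite map $\mathcal E^k\to\PP^k$ semiconjugates
multiplication by $a$ to $f$ and sends Haar measure to the equilibrium
measure. Consider the graph of the real automorphism
$$u\mapsto v=(Ru_1,\ u_2+R'u_1,\ u_3,\dots,u_k)$$
of $\mathcal E^k$. Its Haar measure projects to an ergodic self-joining
$\nu$ of $f$. The graph lies in the abelian subvariety
$\{v_j=u_j,\ j\ge3\}$. In the coordinates
$(u_1,v_1,v_2-u_2,u_2,\dots,u_k)$ on this subvariety, it is
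$T\times\mathcal E^{k-1}$. So $\dalg\nu=k+2$ and $\dan\nu\le k+1$, with
equality by Theorem \ref{thm:dim}.
\end{proof}

Similarly, the automorphism $s+\tau t\mapsto(s+t)+\tau t$ is neither complex
linear nor antilinear. Its graph gives a self-joining of $g$ which charges a
bi-Lipschitz graph and violates the conclusion of Theorem \ref{thm:holder}.
So the assumption on the maps in that theorem cannot be dropped.

\subsection{The H\"older exponent}

\begin{prop}\label{prop:sharp}
For every $\theta>0$, there are non-exceptional quadratic polynomials with
$\chi_2/\chi_1=\theta$ and an ergodic joining $\nu$ with the following
properties. It charges the graph of a map which is H\"older of every
exponent less than $\theta$, and neither $\nu$ nor its image under
$(x,y)\mapsto(x,\bar y)$ charges an algebraic curve.
\end{prop}

\begin{proof}
For $c<-2$, the Julia set of $z^2+c$ is a hyperbolic Cantor subset of $\RR$,
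conjugate to the full shift on the symbols $0,1$. The Lyapunov exponent is
$\log2+G_c(0)$, where $G_c$ is the Green function, and it takes every value
in $(\log2,\infty)$. Choose $f_i=z^2+c_i$ with $\chi_2/\chi_1=\theta$,
taking $c_1=c_2$ if $\theta=1$. Let $\varphi\colon J(f_1)\to J(f_2)$ be the
conjugacy exchanging the two symbols, and put
$\nu:=(\operatorname{id},\varphi)_*\mu_1$.

If the itineraries of $x$ and $x'$ first differ at time $n$, bounded
distortion gives
$$|x-x'|\asymp|(f_1^n)'(x)|^{-1},\qquad
|\varphi(x)-\varphi(x')|\asymp|(f_2^n)'(\varphi(x))|^{-1}.$$
Take a set of positive measure on which the Birkhoff averages for both
exponents converge uniformly. On this set, $\varphi$ is H\"older of every
exponent less than $\theta$.

Conjugating $y$ does not change $\nu$. Suppose that $\nu$ charges an
algebraic curve. Then the whole graph of $\varphi$ lies in a cycle of
curves, and $\chi_1=\chi_2$ as in the proof of Theorem \ref{thm:holder}. So
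$c_1=c_2=c$. At all but finitely many points, the cycle is smooth and
transverse to both fibrations. Hence $\varphi$ preserves the multipliers of
all but finitely many periodic orbits. But it exchanges the orbits coded by
$0^n1$ and $1^n0$. The moduli of their multipliers are comparable to
$|1+\sqrt{1-4c}|^n$ and $|1-\sqrt{1-4c}|^n$, in some order, so they differ
for large $n$. This is a contradiction.
\end{proof}

\section{Further questions}\label{sec:questions}

For $k\ge2$ we do not classify the joinings with $k<\dan\nu<\dalg\nu$. Do
they always involve a quotient of an affine map of a commutative algebraic
group, as they do for $k=1$ by Proposition \ref{prop:structure}? We also
leave aside the higher-dimensional analogue of the cluster families of
\cite{BH}, which our proofs do not use.

For $k=1$, does Corollary \ref{cor:real} hold for $C^\infty$ submanifolds?
The method of Section \ref{sec:holder} needs atomic conditional measures
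over one factor, and a general submanifold does not provide them.

\begin{thebibliography}{GNY}

\bibitem[BD]{BD} J.-Y. Briend and J. Duval, \emph{Exposants de Liapounoff et
distribution des points p\'eriodiques d'un endomorphisme de
$\mathbb{CP}^k$}, Acta Math. 182 (1999).

\bibitem[BH]{BH} F. Bianchi and Y. M. He, \emph{Joining rigidity for
rational maps}, arXiv:2609.14890.

\bibitem[BS]{BS} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms
of $\CC^2$. III}, Math. Ann. 294 (1992).

\bibitem[DFG]{DFG} R. Dujardin, C. Favre and T. Gauthier, \emph{When do two
rational functions have locally biholomorphic Julia sets?}, Trans. Amer.
Math. Soc. 376 (2023).

\bibitem[DS]{DS} T.-C. Dinh and N. Sibony, \emph{Dynamics in several complex
variables: endomorphisms of projective spaces and polynomial-like mappings},
Lecture Notes in Math. 1998, Springer, 2010.

\bibitem[EvS]{EvS} A. Eremenko and S. van Strien, \emph{Rational maps with
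real multipliers}, Trans. Amer. Math. Soc. 363 (2011).

\bibitem[Fu]{Fu} H. Furstenberg, \emph{Disjointness in ergodic theory,
minimal sets, and a problem in Diophantine approximation}, Math. Systems
Theory 1 (1967).

\bibitem[GNY]{GNY} D. Ghioca, K. D. Nguyen and H. Ye, \emph{The dynamical
Manin--Mumford conjecture and the dynamical Bogomolov conjecture for
endomorphisms of $(\PP^1)^n$}, Compos. Math. 154 (2018).

\bibitem[Gu]{Gu} V. Guedj, \emph{Ergodic properties of rational mappings
with large topological degree}, Ann. of Math. 161 (2005).

\bibitem[HH]{HH} D. Heicklen and C. Hoffman, \emph{Rational maps are
$d$-adic Bernoulli}, Ann. of Math. 156 (2002).

\bibitem[In]{In} H. Inou, \emph{Extending local analytic conjugacies},
Trans. Amer. Math. Soc. 363 (2011).

\bibitem[JX1]{JX1} Z. Ji and J. Xie, \emph{Homoclinic orbits, multiplier
spectrum and rigidity theorems in complex dynamics}, Forum Math. Pi 11
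(2023).

\bibitem[JX2]{JX2} Z. Ji and J. Xie, \emph{Local rigidity of Julia sets},
arXiv:2302.02562.

\bibitem[Li]{Li} A. N. Liv\v sic, \emph{Cohomology of dynamical systems},
Math. USSR-Izv. 6 (1972).

\bibitem[Mi]{Mi} J. Milnor, \emph{On Latt\`es maps}, in Dynamics on the
Riemann sphere, Eur. Math. Soc., 2006.

\bibitem[MS]{MS} A. Medvedev and T. Scanlon, \emph{Invariant varieties for
polynomial dynamical systems}, Ann. of Math. 179 (2014).

\bibitem[PU]{PU} F. Przytycki and M. Urba\'nski, \emph{Conformal fractals:
ergodic theory methods}, Cambridge Univ. Press, 2010.

\bibitem[Ra]{Ra} M. Ratner, \emph{Horocycle flows, joinings and rigidity of
products}, Ann. of Math. 118 (1983).

\bibitem[Ri]{Ri} J. F. Ritt, \emph{Periodic functions with a multiplication
theorem}, Trans. Amer. Math. Soc. 23 (1922).

\bibitem[Siu]{Siu} Y.-T. Siu, \emph{Analyticity of sets associated to Lelong
numbers and the extension of closed positive currents}, Invent. Math. 27
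(1974).

\bibitem[Su]{Su} D. Sullivan, \emph{Quasiconformal homeomorphisms in
dynamics, topology, and geometry}, Proc. ICM (Berkeley, 1986).

\bibitem[Zh]{Zh} Y. Zhang, \emph{Measure rigidity for regular polynomial
endomorphisms and applications}, arXiv:2608.23749.

\end{thebibliography}
\end{document}
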